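\documentclass{amsart}
\usepackage{amssymb}

\newcommand\dom{\operatorname{dom}}
\newcommand\cof{\operatorname{cof}}
\newcommand\rest{\mathbin{\upharpoonright}}
\newcommand\cat{{}^\frown}
\newcommand\fb{\mathfrak b}
\newcommand\fs{\mathfrak s}
\newcommand\fc{\mathfrak c}
\newcommand\pip{\pi\mathfrak p}
\newcommand\cN{\mathcal N}
\newcommand\cA{\mathcal A}
\newcommand\cG{\mathcal G}
\newcommand\cF{\mathcal F}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{claim}{Claim}

\begin{document}

\title{The Scarborough--Stone problem when $\fb\le\fs$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If $\fb\le\fs<\aleph_\omega$, then there is a family of sequentially compact
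zero-dimensional Hausdorff spaces whose product is not countably compact.
No guessing principle and no bound on the continuum is needed.
\end{abstract}


\maketitle

A space is sequentially compact if each of its sequences has a convergent
subsequence. In 1966 Scarborough and Stone \cite{SS} asked whether a product of
such spaces has to be countably compact. Nyikos and Vaughan \cite{NV92} found a
Hausdorff counterexample in ZFC, and PFA gives a positive answer for
hereditarily normal spaces \cite{NSV}. For regular spaces the problem is open.
Many models contain a counterexample, and none is known to contain no
counterexample (see \cite{Vaughan,CDS}).

There are three main sources of regular counterexamples. The first is the
equality $\fb=\fc$, which van Douwen \cite{vD} used to carry out a recursion of
length $\fc$ in which fewer than $\fb$ points have been placed at each stage.
The second is the assumption that every ultrafilter on $\omega$ contains a
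tower \cite{NV87}. The third is a guessing principle, such as
$\diamondsuit(\fs)$ in \cite{GHH}, or a forcing construction that does the
guessing. The problem is also tied to Efimov's problem, since an Efimov
$\mathbb T$-algebra yields a counterexample \cite{DP,DS}. This is how Dow
\cite{Dow} obtains a counterexample whose factors have cardinality less than
$\fs$. He then asks whether a counterexample can be derived from
$\fs=\aleph_1$ alone.

We prove that the inequality $\fb\le\fs$ gives a counterexample, provided that
\begin{equation}\tag{$*$}
\fs\text{ is regular and }\cof([\lambda]^{\le\omega},\subseteq)<\fs
\text{ for all }\lambda<\fs .
\end{equation}
Condition $(*)$ holds if $\fs<\aleph_\omega$. If $0^\sharp$ does not exist then,
by the covering lemma, it fails only when $\fs$ is singular or is the successor
of a singular cardinal of countable cofinality. It follows that a model with a
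positive answer must satisfy $\fs<\fb<\fc$ or $\fs>\aleph_\omega$, and that
Dow's question has a positive answer when $\fb=\aleph_1$. We do not settle the
problem in ZFC, nor Dow's question when $\fb>\aleph_1$.

The main case is $\fb=\fs$. There the recursion has length $\fc$, which may be
far larger than $\fb$. We start from the method that Shelah \cite{Shelah}
introduced to build completely separable mad families (see also \cite{MRS}).
In that method each new set is placed at an unused node of a tree labelled by
a splitting family. It applies to sequences of integers, and most of our work
goes into making it apply to sequences of limit points of every countable rank.

\section{Preliminaries and outline}

All spaces are Hausdorff. Unless we say otherwise, ultrafilters are free
ultrafilters on $\omega$. Pseudointersections are infinite, and ``almost all''
means all but finitely many. As usual, $\fb$ is the least size of a
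$\le^*$-unbounded subset of $\omega^\omega$, and $\fs$ is the least size of a
family that splits every infinite subset of $\omega$. We use the facts that
$\fb$ is regular and uncountable, that $\fs$ has uncountable cofinality, and
that compact spaces of weight less than $\fs$ are sequentially compact (see
\cite{vD}).

An \emph{image} of an ultrafilter $u$ is a free ultrafilter of the form
$\pi(u)=\{A:\pi^{-1}[A]\in u\}$, where $\pi\in\omega^\omega$. Following
\cite{BS}, $\pip(u)$ is the least size of a subfamily of $u$ with no
pseudointersection. Choosing from each set in a splitting family the side that
belongs to $u$ shows that $\aleph_1\le\pip(u)\le\fs$.

\begin{definition}
An ultrafilter $u$ is \emph{universal} if every sequence in every sequentially
compact zero-dimensional space has a $u$-limit.
\end{definition}

The first part of the next proposition is the standard reduction of the problem.

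\begin{proposition}\label{reduction}
If no ultrafilter is universal, then some product of sequentially compact
zero-dimensional spaces is not countably compact. Every image of a universal
ultrafilter is universal.
\end{proposition}

\begin{proof}
For each $u$ choose such a space $X_u$ and a sequence
$\langle x^u_n:n\in\omega\rangle$ in it with no $u$-limit. Together these form
a sequence in $\prod_uX_u$. An accumulation point of it would be a $v$-limit
for some $v$, which is impossible in the coordinate $v$. For the second
statement, a $u$-limit of $\langle x_{\pi(n)}\rangle$ is a $\pi(u)$-limit of
$\langle x_n\rangle$.
\end{proof}

For $\cA\subseteq\mathcal P(\omega)$, let $K(\cA)$ be the Stone space of the
algebra generated by $\cA$ and the finite sets. We regard $\omega$ as a subset
of $K(\cA)$, and we write $\bar w$ for the point determined by
$w\in\beta\omega$. The $u$-limit of $\langle n:n\in\omega\rangle$ is $\bar u$.
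So $u$ is not universal if, for some $\cA$, there is a sequentially compact $X$
with $\omega\subseteq X\subseteq K(\cA)\setminus\{\bar u\}$.

A tower is a well-ordered $\subseteq^*$-decreasing sequence of infinite sets
with no pseudointersection.

\begin{proposition}[\cite{NV87}]\label{tower}
A universal ultrafilter contains no tower.
\end{proposition}

\begin{proof}
Let $\cA=\{T_\alpha:\alpha<\lambda\}\subseteq u$ be a tower, so that $\lambda$
has uncountable cofinality. If $A\subseteq\omega$ is infinite and $\alpha$ is
least with $A\setminus T_\alpha$ infinite, then $A\setminus T_\alpha$ converges
in $K(\cA)$ to a point other than $\bar u$. A non-isolated point $x\ne\bar u$ is
determined by the least $\alpha$ with $T_\alpha\notin x$. A sequence of such
points has a subsequence on which this ordinal is non-decreasing, and that
subsequence converges to a point other than $\bar u$. Hence
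$K(\cA)\setminus\{\bar u\}$ is sequentially compact.
\end{proof}

In Section \ref{pseudo} we reduce the main theorem to the case
$\fb=\fs=\pip(u)=\kappa$. In Section \ref{combs} we select $\fc$ sequences,
called combs, whose terms are integers or earlier combs. Each comb receives an
address in $2^{<\kappa}$ and an ordinal height less than $\kappa$. In Section
\ref{tests} we show, for each $\eta<\kappa$, that the combs of height less than
$\eta$ have a Hausdorff system of neighborhoods, and that the address of such a
comb can be read off by applying tests to its neighborhoods. In Section
\ref{final} we keep one neighborhood of each comb and form the Stone space. A
given sequence is not split by the neighborhoods of large height, by the
Hausdorff property. The neighborhoods of small height are controlled by fewer
than $\kappa$ tests, and a subsequence decides all of those.

\section{Pseudointersection numbers of universal ultrafilters}\label{pseudo}

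The use of a cofinal family of countable sets in the next proof follows
\cite{Dow05}.

\begin{lemma}\label{large}
Assume $(*)$. Every universal ultrafilter $u$ has an image $v$ with
$\pip(v)=\fs$.
\end{lemma}

\begin{proof}
Suppose not. Then $\fs>\aleph_1$. We build an increasing sequence
$\langle\cA_\alpha:\alpha<\omega_1\rangle$ of families that are disjoint from
$u$ and have size less than $\fs$. Start with the singletons and take unions at
limits. Given $\cA_\alpha$, choose a cofinal
$\mathcal C_\alpha\subseteq[\cA_\alpha]^\omega$ of size less than $\fs$. For
$C=\{A_k:k\in\omega\}\in\mathcal C_\alpha$, let $\pi_C(m)$ be the least $k$ such
that $k=m$ or $m\in A_k$. No fiber of $\pi_C$ is in $u$. So there is
$\cG_C\subseteq\pi_C(u)$ of size less than $\fs$ with no pseudointersection. We
put $\omega\setminus\pi_C^{-1}[G]$ into $\cA_{\alpha+1}$ for all such $C$ and
all $G\in\cG_C$.

The union $\cA$ has size less than $\fs$, so $K(\cA)$ is sequentially compact.
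Since $u$ is universal, some sequence of points $x_n\neq\bar u$ converges to
$\bar u$. Each $x_n$ contains a member of $\cA$, and these members all belong to
a single $C$ in some $\mathcal C_\alpha$. The fibers of $\pi_C$ are in the
algebra, and each $x_n$ contains one of them, say $\pi_C^{-1}(k_n)$.
Convergence to $\bar u$ implies that $k_n\to\infty$ and that each $G\in\cG_C$
contains $k_n$ for almost all $n$. This contradicts the choice of $\cG_C$.
\end{proof}

The next lemma is in the spirit of Nyikos's work on pseudo-$P_\kappa$-points
\cite{Nyikos}, from which the first step of the proof is taken.

\begin{lemma}\label{image}
If $\fs$ is regular and $\fb<\fs=\pip(v)$, then some image of $v$ contains a
tower.
\end{lemma}

\begin{proof}
Let $\{f_\eta:\eta<\fb\}$ be an unbounded family of increasing functions. For
each $g\in\omega^\omega$ there is an $\eta$ with
$\{n:g(n)\le f_\eta(n)\}\in v$. Otherwise the sets $\{n:f_\eta(n)<g(n)\}$ have
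a pseudointersection $B$, and $n\mapsto g(\min(B\setminus n))$ bounds the
family.

Hence for each $\cF\in[v]^{<\fs}$ there are a pseudointersection $A$ of $\cF$
and an $\eta<\fb$ such that
\[
\{n:A\cap[n,f_\eta(n)]\ne\emptyset\}\in v.
\]
A single $\eta$ works for every $\cF$. Indeed, if $\cF_\eta$ were a
counterexample for each $\eta$, then no $\eta$ would work for
$\bigcup_{\eta<\fb}\cF_\eta\in[v]^{<\fs}$.

For this $\eta$ put $k_0=0$, $k_{i+1}=f_\eta(k_i)+1$ and $I_i=[k_i,k_{i+1})$.
Choose the parity of $i$ for which the union of the $I_i$ is in $v$. Let $\pi$
be a finite-to-one function that has value $i$ on $I_i\cup I_{i+1}$ for each
$i$ of that parity. If $n\in I_i$ then
$[n,f_\eta(n)]\subseteq I_i\cup I_{i+1}$. So every $\cF\in[v]^{<\fs}$ has a
pseudointersection $A$ with $\pi[A]\in\pi(v)$. It follows that any fewer than
$\fs$ members of $\pi(v)$ have a pseudointersection in $\pi(v)$. A subfamily of
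$\pi(v)$ of size $\fs$ with no pseudointersection can therefore be refined, by
recursion, to a tower contained in $\pi(v)$.
\end{proof}

\section{A tree of combs}\label{combs}

Until the end of the proof of Theorem \ref{space} we assume $(*)$ and
$\fb=\fs=\kappa$, and we fix an ultrafilter $u$ with $\pip(u)=\kappa$.

For $\eta<\kappa$ choose a cofinal family $\cN_\eta\subseteq[\eta]^{\le\omega}$
of size less than $\kappa$, in such a way that $\cN_\eta$ increases with
$\eta$. For each $N\in\bigcup_\eta\cN_\eta$ fix an injection
$e_N:N\to\omega$, and let $N[n]$ be the finite set $\{p\in N:e_N(p)\le n\}$.
Since $\fb=\kappa$, we can recursively choose strictly increasing functions
$f_\eta\in\omega^\omega$ so that
\begin{enumerate}
\item[(F1)] $\langle f_\eta:\eta<\kappa\rangle$ is $\le^*$-increasing and
unbounded;
\item[(F2)] if $\eta'<\eta$ and $N'\subseteq N$ are both in $\cN_\eta$, then
$N'[f_{\eta'}(k)]\subseteq N[f_\eta(k)]$ for almost all $k$.
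\end{enumerate}

\begin{lemma}\label{thin}
Let $Z\subseteq\omega$ be infinite, let $\cG\subseteq\omega^\omega$ have size
less than $\kappa$, and let $\zeta<\kappa$. There are $\eta>\zeta$ and an
infinite $Z'\subseteq Z$ such that, for each $g\in\cG$, almost all $k\in Z'$
satisfy
\[
g(k)\le f_\eta(k)\qquad\text{and}\qquad
\forall n\ \bigl(f_\eta(n)\le k\ \Rightarrow\ g(n)\le k\bigr).
\]
\end{lemma}

\begin{proof}
It is enough to treat a single increasing $h$ that dominates $\cG$ and
satisfies $h(n)>n$. Let $k_n=\min(Z\setminus h(n))$. Choose $\eta>\zeta$ so that
$f_\eta(n)\ge h(k_n)$ for infinitely many $n$, and let $Z'$ consist of the
corresponding $k_n$. For such an $n$ we have
$h(k_n)\le f_\eta(n)\le f_\eta(k_n)$. If $f_\eta(n')\le k_n$, then $n'<n$, and
so $h(n')\le k_n$.
\end{proof}

We refer to ordinals less than $\kappa$ as positions and to members of
$2^{<\kappa}$ as nodes. A position is a \emph{fork} if it is a limit ordinal of
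countable cofinality, a \emph{seat} if it is the successor of a fork, and
\emph{plain} otherwise. For each fork $\delta$ fix a strictly increasing
cofinal sequence $\langle\delta_i:i\in\omega\rangle$ with $\delta_0=0$. Assign
a set $S_p\subseteq\omega$ to each plain position $p$, so that each member of
some splitting family is used $\kappa$ times. Put $S_p^1=S_p$ and
$S_p^0=\omega\setminus S_p$.

A \emph{switch} of a node $s$ is a fork $\delta\in\dom(s)$ with $s(\delta)=1$.
If $s$ has a last switch $\delta$, let $I(s)=\dom(s)\setminus(\delta+1)$. If
$s$ has no switch, let $I(s)=\dom(s)$.

The combs will be constructed by recursion. An \emph{object} is an integer or a
comb, and the integers count as earlier than all combs.

\begin{definition}
A \emph{comb} $a$ consists of
\begin{itemize}
\item an infinite set $Z_a\subseteq\omega$ and distinct earlier objects $a_k$
($k\in Z_a$), called its \emph{terms};
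\item a node $t_a$, ordinals $\zeta_a<\eta_a<\kappa$, and a set
$N_a\in\cN_{\zeta_a}$;
\item for each $\eta$ with $\eta_a<\eta<\kappa$, a function
$j^\eta_a\in\omega^\omega$ with $j^\eta_a(k)\ge k$.
\end{itemize}
We say that $a$ \emph{sits} at $t_a$, and we call $\hat t_a=t_a\cat1$ its
\emph{address}. Let $X_\eta$ consist of the integers and the combs $a$ with
$\eta_a<\eta$.
\end{definition}

By (C3) below, the terms of a comb in $X_\eta$ will be in $X_\eta$. So we can
define the \emph{neighborhoods} $V^\eta_j(a)\subseteq\omega$ of the objects
$a\in X_\eta$ by recursion. For an integer $m$ put $V^\eta_j(m)=\{m\}$. For a
comb $a$ put
\[
U^\eta_k(a)=V^\eta_{j^\eta_a(k)}(a_k),\qquad
V^\eta_j(a)=\bigcup\{U^\eta_k(a):k\in Z_a\setminus j\}.
\]
The neighborhoods decrease with $j$. We write $a\in_\eta A$ if
$V^\eta_j(a)\subseteq A$ for some $j$. For a fixed $a$, the sets $A$ with
$a\in_\eta A$ form a filter.

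Each comb $a$ will satisfy the following conditions. Two more are added in the
next section.
\begin{enumerate}
\item[(C1)] $\dom(t_a)$ is a seat, and $t_a$ has value $0$ at every seat in its
domain. The switches of $t_a$ form a countable set that contains the supremum
of each of its non-empty subsets. No address of an earlier comb extends $t_a$.

\item[(C2)] Either $t_a$ has no switch and $a_k=k$ for all $k\in Z_a$, or else
$t_a$ has a last switch $\delta$ and each $a_k$ is a comb whose address first
differs from $t_a$ at a position $\nu_k\in[\delta_k,\delta_{k+1})$.

\item[(C3)] $\dom(t_a)<\zeta_a$. The terms of $a$, and all combs that sit at
proper initial segments of $t_a$, belong to $X_{\zeta_a}$. In the second case
of (C2), $N_{a_k}\subseteq N_a$ and $\nu_k\in N_a[f_{\eta_a}(k)]$ for all
$k\in Z_a$.

\item[(C4)] For each $N\in\cN_{\zeta_a}$, almost all $k\in Z_a$ satisfy the
following for every $p\in N\cap I(t_a)$ with $f_{\eta_a}(e_N(p))\le k$:
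\begin{enumerate}
\item[(i)] if $p$ is plain, then $k\in S_p^{t_a(p)}$;
\item[(ii)] if a comb $x$ sits at $t_a\rest p$ and $k\in Z_x$, then
$V^{\zeta_a}_j(a_k)\cap V^{\zeta_a}_j(x_k)=\emptyset$ for $j=f_{\eta_a}(k)$.
\end{enumerate}

\item[(C5)] If $\eta_a<\zeta<\eta$ and $\eta'<\eta$, then for almost all
$k\in Z_a$
\[
U^\eta_k(a)\subseteq U^\zeta_k(a)\cap V^\zeta_{f_{\eta'}(k)}(a_k).
\]
\end{enumerate}

We record some consequences. By (C1), the addresses of distinct combs are
incomparable, and no comb constructed after $a$ sits at an initial segment of
$t_a$. By (C2) and induction, $V^\eta_j(a)\subseteq\omega\setminus j$ for every
comb $a$. By (C5),
\begin{equation}\label{finer}
a\in_\eta V^\zeta_j(a)\qquad
\text{whenever } a\in X_\zeta,\ \zeta<\eta\text{ and }j\in\omega .
\end{equation}
We will also maintain the following Hausdorff property.
\begin{equation}\tag{H}
\text{For all $\eta$ and distinct $a,b\in X_\eta$, there is a $j$ with }
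V^\eta_j(a)\cap V^\eta_j(b)=\emptyset .
\end{equation}

\begin{lemma}\label{new}
Suppose that fewer than $\fc$ combs have been constructed, and that they
satisfy {\rm(C1)--(C5)} and {\rm(H)}. Let $D$ be a countably infinite set of
objects that contains only finitely many terms of each of these combs. Then
there are $Z_a$, terms $a_k\in D$, and $t_a,\zeta_a,\eta_a,N_a$ that satisfy
{\rm(C1)--(C4)}.
\end{lemma}

\begin{proof}
We first choose an infinite $Z\subseteq\omega$, objects $a_k\in D$ for
$k\in Z$, and a node $s_0$. If $D\cap\omega$ is infinite, let $Z=D\cap\omega$,
$a_k=k$ and $s_0=\emptyset$.

Otherwise $D$ contains infinitely many combs. Their addresses form an
antichain, so there is a first position at which they do not all agree, and all
of them are defined there. Keep an infinite set of combs that agree at this
position, select one comb that disagrees with them, and repeat with the combs
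that were kept. After $\omega$ steps we have a node $q$ and infinitely many
combs in $D$ whose addresses first differ from $q$ at an increasing sequence of
positions cofinal in $\delta=\dom(q)$. Each proper initial segment of $q$ is a
proper initial segment of the addresses of almost all of them. Hence $q$ is $0$
at seats, and the switches of $q$ together with $\delta$ form a countable
closed set. After thinning and reindexing, we have combs $a_k$ ($k\in Z$) whose
addresses first differ from $q$ at $\nu_k\in[\delta_k,\delta_{k+1})$. Let
$s_0=q\cat1$.

Next we find an unused node, as in \cite{Shelah}. Say that an infinite
$Y\subseteq Z$ \emph{follows} a node $t\supseteq s_0$ if, for every
$p\in\dom(t)\setminus\dom(s_0)$, we have $Y\subseteq^*S_p^{t(p)}$ when $p$ is
plain and $t(p)=0$ when it is not. Suppose that $Y$ follows $t$, and let
$p\ge\dom(t)$ be the first plain position such that $S_p$ splits $Y$. Then $Y$
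follows a node $t'\supseteq t$ with domain $p$, and $Y\cap S^i_p$ follows
$t'\cat i$ for both $i<2$. Start with $Z$ and $s_0$, iterate this $\omega$
times, and take unions and pseudointersections along the branches. We obtain
$\fc$ pairwise incomparable nodes. The domain of each is a fork, and each is
followed by some infinite subset of $Z$. One of these nodes, $r$, is extended
by no address constructed so far. Put $t_a=r\cat0$ and shrink $Z$ so that it
follows $t_a$. Now (C1) and (C2) hold.

Since $\kappa$ is regular, there is a $\zeta=\zeta_a$ satisfying the first two
sentences of (C3). Choose $N_a\in\cN_\zeta$ so that, in the second case, it
contains every $\nu_k$ and includes every $N_{a_k}$.

For each $N\in\cN_\zeta$ we define two functions. Let $g_N(n)$ be so large
that, for all $k\in Z\setminus g_N(n)$ and all $p\in N[n]\cap I(t_a)$,
\begin{itemize}
\item $k\in S_p^{t_a(p)}$ if $p$ is plain, and
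\item $x_k\ne a_k$ if a comb $x$ sits at $t_a\rest p$ and $k\in Z_x$.
\end{itemize}
This is possible because $Z$ follows $t_a$ and $D$ contains only finitely many
terms of $x$. For $k\in Z$, use (H) to choose $h_N(k)$ so that the
neighborhoods $V^\zeta_{h_N(k)}(a_k)$ and $V^\zeta_{h_N(k)}(x_k)$ are disjoint
whenever $x$ sits at $t_a\rest p$ for some $p\in N[k]\cap I(t_a)$, $k\in Z_x$
and $x_k\ne a_k$.

Apply Lemma \ref{thin} to $Z$, $\zeta$, all the $g_N$ and $h_N$, and, in the
second case, the function $k\mapsto e_{N_a}(\nu_k)$. This gives $\eta_a$ and
$Z_a$. After removing finitely many members of $Z_a$ we have (C3). For (C4),
let $k\in Z_a$ be large and let $f_{\eta_a}(e_N(p))\le k$. Then $p\in N[k]$,
$g_N(e_N(p))\le k$ and $h_N(k)\le f_{\eta_a}(k)$, which give (i) and (ii).
\end{proof}

\section{Separating the combs}\label{tests}

Let $\mathbb T_\eta$ be the set of initial segments of the nodes $t_a$ for
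combs $a\in X_\eta$. By (C3), every comb that sits at a node of
$\mathbb T_\eta$ belongs to $X_\eta$. Call $s\in\mathbb T_\eta$ \emph{forced}
if it has switches but no last one. In that case (C1) implies that $\dom(s)$ is
a fork.

Fix $\eta<\kappa$ and $N\in\cN_\eta$. For each $s\in\mathbb T_\eta$ with
$\dom(s)\in N$ we define a \emph{test}, which is a partition of $\omega$ into
two sets $T^\eta_N(s\cat0)$ and $T^\eta_N(s\cat1)$. The definition is by
recursion on $\dom(s)$. We drop $\eta$ and $N$ from the notation, and for
$r\in N\cap\dom(s)$ we abbreviate $T(s\rest(r+1))$ to $T_s(r)$.

Each $s\in\mathbb T_\eta$ that is not forced also has an \emph{index function}
$\pi_s\in\omega^\omega$. If $s$ has no switch, $\pi_s$ is the identity. If
$\delta$ is the last switch of $s$, then
\[
\pi_s(m)=\min\bigl\{i:\ i=m,\ \text{or } m\notin T_s(r)\text{ for some }
r\in N[f_\eta(i)]\cap\delta_{i+1}\bigr\}.
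\]
Note that $\pi_{s\rest p}=\pi_s$ for $p\in I(s)$.

Let $s\in\mathbb T_\eta$ and $p=\dom(s)\in N$. It is enough to specify one side
of the test.
\begin{enumerate}
\item[(T1)] If $p$ is plain, then $T(s\cat1)=\pi_s^{-1}[S_p]$.
\item[(T2)] If $p$ is a seat and a comb $x$ sits at $s$, then
\[
T(s\cat1)=\bigcup_{k\in Z_x}\bigl(U^\eta_k(x)\cap\pi_s^{-1}(k)\bigr).
\]
If $p$ is a seat and no comb sits at $s$, then $T(s\cat1)=\emptyset$.
\item[(T3)] If $s$ is forced, then $T(s\cat1)=\omega$.
\item[(T4)] If $p$ is a fork and $s$ is not forced, then
\[
T(s\cat0)=\{m: m\in T_s(r)\text{ for all }r\in N\cap I(s)\text{ with }
H_s(r)\le\pi_s(m)\},
\]
where $H_s:N\cap I(s)\to\omega$ is the finite-to-one function chosen below.
\end{enumerate}

The function $H_s$ has to be large enough for all the combs that will ever pass
through $s\cat0$, and there may be $\fc$ of these. We choose it with the help
of integer thresholds $\theta_c(s)$, defined along with the tests in cases
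(T1), (T2) and (T4). Here $c=(\zeta,\eta')$ ranges over the pairs with
$\zeta<\eta'<\eta$. For each $\zeta<\eta$ fix $N^\zeta\in\cN_\zeta$ with
$N\cap\zeta\subseteq N^\zeta$.

In cases (T1) and (T2), let $\theta_c(s)=0$ if $p\ge\zeta$. If $p<\zeta$,
choose $\theta_c(s)\ge f_{\eta'}(e_{N^\zeta}(p))$. If moreover a comb
$x\in X_\zeta$ sits at $s$, use (C5) to make $\theta_c(s)$ so large that
\begin{equation}\label{piece}
U^\eta_k(x)\subseteq V^\zeta_{f_{\eta'}(k)}(x_k)\qquad
\text{for all }k\in Z_x\setminus\theta_c(s).
\end{equation}

In case (T4), there are fewer than $\fb$ pairs $c$. So we can choose a
finite-to-one $H_s$ such that, for each $c$, we have
$\theta_c(s\rest r)\le H_s(r)$ for almost all $r\in N\cap I(s)$. Let
$\theta_c(s)$ be an upper bound of $\theta_c(s\rest r)$ over the finitely many
exceptional $r$. Then, for all $r\in N\cap I(s)$ and all $k$,
\begin{equation}\label{threshold}
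\theta_c(s)\le k\ \text{ and }\ H_s(r)\le k
\quad\text{imply}\quad\theta_c(s\rest r)\le k .
\end{equation}

All these choices are made when $s$ first enters $\mathbb T_\eta$. They depend
only on $s$ and on the combs that sit at initial segments of $s$, so they never
have to be revised. For a new comb $a$, only the test at $t_a$ itself depends
on $Z_a$ and the functions $j^\eta_a$. We can now state the last two
conditions.
\begin{enumerate}
\item[(C6)] If $\eta>\eta_a$, $N_a\subseteq N\in\cN_\eta$ and
$p\in N\cap\dom(\hat t_a)$, then
$a\in_\eta T^\eta_N(\hat t_a\rest(p+1))$.
\item[(C7)] The set $C(a)=V^{\eta_a+1}_0(a)$ is not in $u$.
\end{enumerate}

\begin{lemma}\label{hausdorff}
Suppose that the combs constructed so far satisfy {\rm(C1)--(C6)}. Then
{\rm(H)} holds. Moreover, for all $a,b\in X_\eta$ and $j\in\omega$, either
$a\in_\eta V^\eta_j(b)$ or $a\in_\eta\omega\setminus V^\eta_j(b)$.
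\end{lemma}

\begin{proof}
Property (H) is clear if one of the two objects is an integer. Let $a,b$ be
distinct combs in $X_\eta$, and let $p$ be the first position at which their
addresses differ. Choose $N\in\cN_\eta$ including $N_a\cup N_b\cup\{p\}$. By
(C6), $a$ and $b$ have neighborhoods on opposite sides of the test at
$t_a\rest p$.

We prove the second statement by induction on $b$. We may assume that $a\ne b$,
and we choose $i\ge j$ with $V^\eta_i(a)\cap V^\eta_i(b)=\emptyset$. The set
$V^\eta_j(b)$ is the union of $V^\eta_i(b)$ and finitely many neighborhoods of
terms of $b$, to which the inductive hypothesis applies.
\end{proof}

The following lemma is the main step of the construction.

\begin{lemma}\label{terms}
Suppose that $a$ satisfies {\rm(C1)--(C4)} and that all earlier combs satisfy
{\rm(C1)--(C6)}. Let $t=t_a$, $\eta>\eta_a$ and $N_a\subseteq N\in\cN_\eta$.
Then
\begin{enumerate}
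\item[(a)] $a_k\in_\eta\pi_t^{-1}(k)$ for almost all $k\in Z_a$;
\item[(b)] for each $p\in N\cap\dom(t)$, $a_k\in_\eta T_t(p)$ for almost all
$k\in Z_a$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $t$ has no switch, then (a) is trivial and $\dom(t)=I(t)$. Suppose for now
that $t$ has a last switch $\delta$. We prove (a), and we prove (b) for
$p\le\delta$. By (C2), (C3), and (C6) for the comb $a_k$,
\begin{equation}\label{leave}
a_k\in_\eta T_t(r)\ \text{ for all } r\in N\cap\nu_k,
\qquad\text{and}\qquad a_k\in_\eta\omega\setminus T_t(\nu_k).
\end{equation}
This gives (b) for $p<\delta$. By (C3) and (F2), for almost all $k$ we have
$\nu_k\in N[f_\eta(k)]\cap\delta_{k+1}$. For $i<k$, the finite set
$N[f_\eta(i)]\cap\delta_{i+1}$ is contained in $\nu_k$. Since also
$a_k\in_\eta\omega\setminus k$, (a) follows from \eqref{leave}.

Now let $p=\delta\in N$ and $q=t\rest\delta$. If $q$ is forced, then
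$T_t(\delta)=\omega$. Otherwise, take any $k\in Z_a$ large enough that
$\nu_k\in I(q)$. For each $n$, the set $\{m:\pi_q(m)\ge n\}$ is the
intersection of $\omega\setminus n$ with finitely many sets $T_t(r)$, where
$r\in N\cap\nu_k$. Taking $n=H_q(\nu_k)$, we see from \eqref{leave} that
\[
a_k\in_\eta\{m:\pi_q(m)\ge H_q(\nu_k)\}\setminus T_t(\nu_k).
\]
By (T4) this set is contained in $T(q\cat1)=T_t(\delta)$.

It remains to prove (b) for $p\in I(t)$, whether or not $t$ has a switch. Write
$\zeta=\zeta_a$ and $c=(\zeta_a,\eta_a)$. Fix any $k\in Z_a$ that satisfies (a)
and satisfies the conclusion of (C4) for the set $N^\zeta$. Almost all
$k\in Z_a$ are of this kind, so it suffices to prove the following claim.

\begin{claim}
If $p\in N\cap I(t)$ and $\theta_c(t\rest p)\le k$, then $a_k\in_\eta T_t(p)$.
\end{claim}

We use induction on $p$. Let $s=t\rest p$, and recall that $\pi_s=\pi_t$ and
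$p<\zeta$.

If $p$ is plain, then $f_{\eta_a}(e_{N^\zeta}(p))\le k$. By (C4)(i) we have
$\pi_t^{-1}(k)\subseteq T_t(p)$, and (a) applies.

If $p$ is a seat, then $t(p)=0$, and again
$f_{\eta_a}(e_{N^\zeta}(p))\le k$. By (a) and (T2), we may assume that a comb
$x$ sits at $s$ and that $k\in Z_x$, and we need only show that
$a_k\in_\eta\omega\setminus U^\eta_k(x)$. Let $j=f_{\eta_a}(k)$. By (C3), both
$x$ and $a_k$ are in $X_\zeta$. So \eqref{piece} gives
$U^\eta_k(x)\subseteq V^\zeta_j(x_k)$, and \eqref{finer} gives
$a_k\in_\eta V^\zeta_j(a_k)$. The sets $V^\zeta_j(x_k)$ and $V^\zeta_j(a_k)$
are disjoint by (C4)(ii).

If $p$ is a fork, then $t(p)=0$ and $s$ is not forced. Only finitely many
$r\in N\cap I(s)$ satisfy $H_s(r)\le k$. By \eqref{threshold} and the inductive
hypothesis, $a_k\in_\eta T_t(r)$ for each of them. By (T4), the intersection of
these sets with $\pi_t^{-1}(k)$ is contained in $T(s\cat0)=T_t(p)$. This proves
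the claim and the lemma.
\end{proof}

\begin{proposition}\label{recursion}
There is a family of combs satisfying {\rm(C1)--(C7)} such that every infinite
set of objects contains infinitely many terms of a single comb.
\end{proposition}

\begin{proof}
The recursion has length $\fc$, and at most one comb is added at each step.
Since $\fc^{\aleph_0}=\fc$ and $\fc$ has uncountable cofinality, the usual
bookkeeping lets us consider each countably infinite set $D$ of objects at some
step after all of its members have appeared. If $D$ contains infinitely many
terms of an existing comb, we do nothing. Otherwise Lemmas \ref{hausdorff} and
\ref{new} provide all the data for a new comb $a$ with terms in $D$, except for
the functions $j^\eta_a$.

We choose these by recursion on $\eta>\eta_a$. Consider the following sequences
$\langle A_k:k\in Z_a\rangle$ of subsets of $\omega$:
\begin{itemize}
\item for each $N\in\cN_\eta$ including $N_a$, the sequence
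$A_k=\pi_{t_a}^{-1}(k)$ computed from $\eta$ and $N$;
\item for each such $N$ and each $p\in N\cap\dom(t_a)$, the constant sequence
$A_k=T^\eta_N(t_a\rest(p+1))$;
\item for $\eta_a<\zeta<\eta$ and $\eta'<\eta$, the sequence
$A_k=U^\zeta_k(a)\cap V^\zeta_{f_{\eta'}(k)}(a_k)$.
\end{itemize}
By Lemma \ref{terms} and \eqref{finer}, each of them satisfies
$a_k\in_\eta A_k$ for almost all $k$. There are fewer than $\fb$ of them. So we
can choose $j^\eta_a$ such that each of them satisfies
$U^\eta_k(a)\subseteq A_k$ for almost all $k$. The third kind of sequence gives
(C5). The second gives (C6) for $p<\dom(t_a)$. The first, together with (T2),
gives (C6) for $p=\dom(t_a)$.

The first kind also shows that the sets $U^{\eta_a+1}_k(a)$ are pairwise
disjoint after finitely many $k$ are discarded. Split the remaining indices
into two infinite parts. For one of the parts, the union of these sets is not
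in $u$. Replacing $Z_a$ by that part gives (C7) and preserves the other
conditions. The test at $t_a$ is defined after this replacement.
\end{proof}

\section{The final space}\label{final}

\begin{theorem}\label{space}
Assume $(*)$ and $\fb=\fs=\pip(u)$. Then $u$ is not universal.
\end{theorem}

\begin{proof}
Take the combs of Proposition \ref{recursion}, and let
$K=K(\{C(a):a\text{ is a comb}\})$. For an integer $m$ let
$F(m)=\{m\}\subseteq\beta\omega$. For a comb $a$ let
\[
F(a)=\{w\in\beta\omega: V^\eta_j(a)\in w\text{ for all }\eta>\eta_a
\text{ and all }j\}.
\]
Define
\[
X=\{\bar w: w\in F(a)\text{ for some object }a\}\subseteq K .
\]
Then $\omega\subseteq X$, and $\bar u\notin X$ by (C7). We prove that $X$ is
sequentially compact.

Let $w_n\in F(d_n)$ for $n\in\omega$, where the $d_n$ are objects. By
Proposition \ref{recursion} we may pass to a subsequence and assume that the
$d_n$ are all equal to one object $z$, or that they are distinct terms of one
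comb $z$. If $z$ is an integer, the sequence is constant, so suppose that $z$
is a comb. In both cases,
\begin{equation}\label{near}
\text{for all }\eta>\eta_z\text{ and all }j,\quad
V^\eta_j(z)\in w_n\text{ for almost all }n .
\end{equation}
In particular, every accumulation point of $\langle w_n\rangle$ in
$\beta\omega$ belongs to $F(z)$. For an infinite $J\subseteq\omega$, say that
$J$ \emph{decides} $A\subseteq\omega$ if $\{n\in J:A\in w_n\}$ is finite or is
cofinite in $J$. It is enough to find a $J$ that decides every singleton and
every $C(b)$. Then $\langle\bar w_n:n\in J\rangle$ converges in $K$, and its
limit is the image of a point of $F(z)$.

\begin{claim}\label{high}
If $b$ is a comb with $\eta_b\ge\eta_z$, then $\omega$ decides $C(b)$.
\end{claim}

Indeed, let $\eta=\eta_b+1$. Both $z$ and $b$ are in $X_\eta$. By Lemma
\ref{hausdorff}, some $V^\eta_j(z)$ is contained in or disjoint from $C(b)$.
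Now apply \eqref{near}.

To handle the other combs, let $w\in\beta\omega$ be the $u$-limit of
$\langle w_n\rangle$. For $\eta\le\eta_z$, consider the nodes $\tau$ such that,
for every $p\in\dom(\tau)$, we have $\tau\rest p\in\mathbb T_\eta$ and
\[
T^\eta_N(\tau\rest(p+1))\in w\quad
\text{for all sufficiently large }N\in\cN_\eta .
\]
The two sides of a test are disjoint and $\cN_\eta$ is directed by inclusion,
so these nodes form a chain. Let $\tau_\eta$ be the union of the chain. It is
itself such a node, and its domain is at most $\eta$.

Let $\cG$ consist of the singletons and, for each $\eta\le\eta_z$, the
following sets:
\begin{itemize}
\item $T^\eta_N(s\cat i)$, where $s\in\mathbb T_\eta$, $s\subseteq\tau_\eta$,
$\dom(s)\in N\in\cN_\eta$ and $i<2$;
\item $V^\eta_j(b)$, where $j\in\omega$ and $b\in X_\eta$ is a comb with
$\hat t_b\subseteq\tau_\eta$ (there is at most one such $b$).
\end{itemize}
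Then $|\cG|<\kappa=\pip(u)$. For each $A\in\cG$, the set of $n$ such that $w_n$
and $w$ agree on $A$ belongs to $u$. Let $J$ be a pseudointersection of these
sets. Thus $J$ decides each $A\in\cG$, in the same way as $w$ does.

\begin{claim}\label{low}
If $\eta\le\eta_z$, $b\in X_\eta$ and $j\in\omega$, then $J$ decides
$V^\eta_j(b)$.
\end{claim}

We use induction on $b$. The claim holds for integers. Let $b$ be a comb, and
suppose that $V^\eta_j(b)\in w_n$ for infinitely many $n\in J$.

Assume first that every $V^\eta_i(b)$ belongs to $w_n$ for infinitely many
$n\in J$. We show, by induction on length, that every initial segment of
$\hat t_b$ is contained in $\tau_\eta$. Limit steps are trivial. Suppose that
$p\in\dom(\hat t_b)$ and $\hat t_b\rest p\subseteq\tau_\eta$, and let
$N\in\cN_\eta$ include $N_b\cup\{p\}$. The set
$T^\eta_N(\hat t_b\rest(p+1))$ is in $\cG$, and by (C6) it contains some
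$V^\eta_i(b)$. So it belongs to $w_n$ for infinitely many $n\in J$, and hence
it belongs to $w$. This shows that $\hat t_b\rest(p+1)\subseteq\tau_\eta$. We
conclude that $\hat t_b\subseteq\tau_\eta$, and so $V^\eta_j(b)\in\cG$.

Otherwise there is an $i>j$ such that $V^\eta_i(b)\in w_n$ for only finitely
many $n\in J$. Then there is a $k\in Z_b\cap[j,i)$ such that
$U^\eta_k(b)\in w_n$ for infinitely many $n\in J$. The set $U^\eta_k(b)$ is a
neighborhood of the earlier object $b_k$, so $J$ decides it. Therefore it, and
its superset $V^\eta_j(b)$, belong to $w_n$ for almost all $n\in J$. This
proves the claim.

If $\eta_b<\eta_z$, then Claim \ref{low} with $\eta=\eta_b+1$ shows that $J$
decides $C(b)$. Together with Claim \ref{high}, this completes the proof.
\end{proof}

We can now assemble the main result.

\begin{theorem}\label{main}
Assume $\fb\le\fs$ and $(*)$. Then there is a family of sequentially compact
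zero-dimensional Hausdorff spaces whose product is not countably compact. In
particular, such a family exists if $\fb\le\fs<\aleph_\omega$.
\end{theorem}

\begin{proof}
By Proposition \ref{reduction}, it suffices to show that there is no universal
ultrafilter. If there is one, then by Lemma \ref{large} there is a universal
$u$ with $\pip(u)=\fs$. If $\fb=\fs$, this contradicts Theorem \ref{space}. If
$\fb<\fs$, then Lemma \ref{image} gives a universal ultrafilter that contains a
tower, which contradicts Proposition \ref{tower}. Finally, $(*)$ holds when
$\fs<\aleph_\omega$, because $\cof([\aleph_n]^{\le\omega},\subseteq)\le\aleph_n$
for every $n$.
\end{proof}

\section{The remaining cases}

Van Douwen \cite{vD} showed that $\fb=\fc$ implies the existence of a family of
regular sequentially compact spaces whose product is not countably compact.
Since $\fs\ne\aleph_\omega$, his theorem and Theorem \ref{main} give the
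following.

\begin{corollary}
If every product of regular sequentially compact spaces is countably compact,
then either $\fs<\fb<\fc$ or $\fs>\aleph_\omega$.
\end{corollary}

Each hypothesis of Theorem \ref{main} has a definite role in the proof. There
have to be $\fb$ heights, and the family $\cG$ in the proof of Theorem
\ref{space} contains tests for every height below a given one. When $\fs<\fb$,
that family may be too large for a subsequence to decide it. The covering part
of $(*)$ lets us prepare a comb, in (C4), for every countable set of positions
that may be used later. The regularity of $\fs$ provides the single bound in
Lemma \ref{image}. These suggest three test cases.

\begin{enumerate}
\item Is there a counterexample if $\fs=\aleph_1$, $\fb=\aleph_2$ and
$\fc=\aleph_3$? This is the only case left with $\fc\le\aleph_3$, and it is the
first open case of Dow's question.
\item Is there a counterexample if $\fb=\fs=\aleph_{\omega+1}<\fc$?
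\item Is it consistent that $\fb=\aleph_1$, $\fs=\aleph_{\omega_1}$, and there
is a universal ultrafilter?
\end{enumerate}

\end{document}
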